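# Quantum cluster variables and the Jones, HOMFLY and Links–Gould polynomials of all knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagai and Terashima showed that the Alexander polynomial of a two-bridge link is a specialization of a cluster variable. This is now known for all links. We prove that it is the case $n=1$ of a general identity: the $n$-th power of the corresponding quantum cluster variable specializes to the multivariable Links–Gould invariant of $U_q(\mathfrak{gl}(n|1))$. The specialization orders the noncommuting variables by the rule "over before under". Consequently, for every knot, one quantum cluster variable gives the Alexander polynomial, its cube gives the Jones polynomial, and its $n$-th power gives the HOMFLY polynomial at $a=q^{n-1}$. We also prove that the Links–Gould invariants of alternating links have alternating coefficients in every rank.

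## 1. Introduction

### Previous results

For two-bridge links, a cluster variable of type $A$ specializes to the Alexander polynomial (Nagai–Terashima [NT]), the Jones polynomial (Lee–Schiffler [LS]) and the HOMFLY polynomial (Yacavone [Y]). Nagai and Terashima asked for a generalization of the first two results to all knots.

For the Alexander polynomial this was achieved by Bazier-Matte and Schiffler [BS1, BS2] and by Mészáros, Musiker, Sherman-Bennett and Vidinas [MMSV]. They attach a cluster variable $x_D$ to any prime link diagram $D$. For the Jones polynomial, the best result I know is Tian's [T]. It covers a restricted class of diagrams that includes alternating pretzel and Montesinos diagrams. For the HOMFLY polynomial I know of no such result beyond two-bridge links.

The Links–Gould invariants $LG^{n,1}$ [DW] are quantum invariants that specialize to $\Delta(t^n)$ [DIL] and to $\Delta(t)^n$ [KP]. Their multivariable versions are due to Geer and Patureau-Mirand [GP1]. For $n=2$, Harper and Kohli [HK] recently proved Ishii's conjecture that the invariant of an alternating link is alternating. Chrisman, Harper, Kohli and Tahar [CHKT] then wrote $LG^{2,1}$ as a sum over pairs of Kauffman states. They identified this sum with the case $N=2$ of a state model $Q_N$ that W. Ballinger has presented in talks.

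### What is new

* **Theorem A.** For every link and every $n$, the multivariable invariant $LG^{n,1}$ is an explicit ordered specialization of $X_D^n$, where $X_D$ is the quantum lift of $x_D$. The normalization is exact.
* **Corollary B.** For every knot, the Jones polynomial is an ordered specialization of $X_D^3$. The HOMFLY polynomial at $a=q^{n-1}$, coloured by any exterior power, is an ordered specialization of $X_D^n$.
* **Theorem C.** For every $n$, the multivariable $LG^{n,1}$ is a sum of monomials over $n$-tuples of Kauffman states.
* **Corollary D.** The theorem of Harper and Kohli holds for every $n$, and with one variable for each component.

The Jones polynomial is obtained here from a quantum cluster monomial, not from a commutative substitution into $x_D$. Section 6 explains why no efficient commutative rule should be expected.

I have not seen the definition of Ballinger's $Q_N$. Judging from [CHKT], the one-variable form of the sum in Theorem C may well coincide with it. I therefore claim as new the identification with $LG^{n,1}$ for all $n$, and not the sum itself.

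The proofs use several known ideas. Weighting pairs of colours by rotation numbers comes from [MOY]; see [DKOPT] for a quantum $N$-dimer model. Building $R$-matrices from braided Hopf algebras such as exterior algebras is the viewpoint of [GK]. Evaluating a noncommutative Alexander determinant to obtain Jones-type invariants appears in [HL].

## 2. Definitions and statements

Fix $n\ge1$ and write $[n]=\{1,\dots,n\}$. Throughout,
$$p=v^2,\qquad q=-p .$$
Each component of an oriented link $L$ carries a variable $u$, and we put $z=u^2$. All parameters are generic unless stated otherwise.

### 2.1. States and weights

Let $D$ be a connected diagram of $L$. Its edges are called *segments*. Mark one segment, place the point at infinity on it, and call the two adjacent regions *starred*.

Each crossing has four *corners*. When both strands point upwards we call them $\mathsf S,\mathsf W,\mathsf N,\mathsf E$. Let $u$ be the variable of the strand coming from the lower left, and $u'$ that of the other strand. At a positive crossing, where the $u$-strand is on top, put

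| corner $a$ | $\mathsf S$ | $\mathsf W$ | $\mathsf N$ | $\mathsf E$ |
|---|---|---|---|---|
| $w(a)$ | $(uu')^{-1}$ | $u/u'$ | $-p^{1-n}uu'$ | $u'/u$ |
| $\varepsilon(a)$ | $-1$ | $+1$ | $-1$ | $+1$ |

At a negative crossing, invert each $w(a)$ and negate each $\varepsilon(a)$.

We view a corner $a$ as an arrow $a^-\to a^+$ between the two segments bounding it, directed clockwise around the crossing. Then $\varepsilon(a)=+1$ exactly when $a$ runs from the overstrand to the understrand. Each segment is the tail of two corners and the head of two corners.

Let $G$ be the plane bipartite graph whose vertices are the crossings and the unstarred regions, with one edge for each corner in an unstarred region. Its bounded faces are quadrilaterals. They are indexed by the set $\mathcal I$ of segments that border no starred region.

A *Kauffman state* [K] is a perfect matching $s$ of $G$. We write $s(a)\in\{0,1\}$ for its indicator function and put $w(s)=\prod_{a\in s}w(a)$.

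For states $s,s'$, the symmetric difference $s\triangle s'$ is a union of disjoint cycles. Orient them so that edges of $s$ run from crossings to regions, and put
$$\operatorname{rot}(s,s')=\#\{\text{clockwise cycles}\}-\#\{\text{counterclockwise cycles}\}.$$
Define
$$Z_n(D)=\sum_{s_1,\dots,s_n}p^{\sum_{i<j}\operatorname{rot}(s_i,s_j)}\prod_a w(a)^{m_a}\,v^{-\varepsilon(a)m_a(n-m_a)},\qquad m_a=\sum_{i=1}^n s_i(a).\tag{1}$$

### 2.2. The cluster variable and its specialization

Call $D$ *prime* if it has at least two crossings and its Tait graph is loopless and 2-connected. Every link has a prime diagram. Indeed, second Reidemeister moves add double edges to the Tait graph, and such edges make any connected loopless plane graph 2-connected.

For $i,j\in\mathcal I$ let $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$, and put $B=(b_{ij})$. A *clock move* at $i$ replaces the two corners with head $i$, if both belong to a state, by the two corners with tail $i$. We use the following known result.

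**Theorem 0** ([MMSV]; see also [BS2]). *Let $D$ be prime. There is a state $s_0$ from which all states are reached by clock moves, and every $i\in\mathcal I$ admits a clock move in some state. The number $h_i(s)$ of moves at $i$ leading from $s_0$ to $s$ is well defined. The cluster algebra of $B$ with principal coefficients has a cluster variable $x_D$ with $F$-polynomial $\sum_s y^{h(s)}$ and denominator vector $(1,\dots,1)$.*

We extend vectors in $\mathbb Z^{\mathcal I}$ by zero to the other segments. By the definition of a clock move,
$$s(a)=s_0(a)+h_{a^-}(s)-h_{a^+}(s).\tag{2}$$

We use the principal quantization [BZ]:
$$\tilde B=\begin{pmatrix}B\\ \mathrm{Id}\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&-\mathrm{Id}\\ \mathrm{Id}&-B\end{pmatrix},\qquad X^\alpha X^\beta=p^{\Lambda(\alpha,\beta)}X^{\alpha+\beta}.$$
Thus $\tilde B^T\Lambda=(\mathrm{Id}\ \ 0)$.

Let $X_D$ be the quantum cluster variable obtained by the same mutations as $x_D$, and let $g$ be its $g$-vector. Note that $X_D$ does not depend on orientations or on over/under information. Define the quantum $F$-polynomial $F_D^{(n)}$ of $X_D^n$ by
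$$X_D^n=\sum_d c_d(p)\,X^{(ng,0)+\tilde Bd},\qquad F_D^{(n)}=\sum_d c_d(p)\,Y^d,\qquad Y^d=X^{\tilde Bd}.$$

The *ordered specialization* is the $\mathbb Z[p^{\pm1}]$-linear map
$$\operatorname{sp}(Y^d)=p^{-\sum_a\varepsilon(a)\,d_{a^-}d_{a^+}}\prod_{i\in\mathcal I}\bar y_i^{\,d_i},\tag{3}$$
where
$$\bar y_i=\frac{\prod_{a^-=i}\hat w(a)}{\prod_{a^+=i}\hat w(a)},\qquad \hat w(a)=w(a)\,v^{\,n\varepsilon(a)(2s_0(a)-1)}.$$
Each $\bar y_i$ is a signed monomial, read off from the four corners next to $i$.

To see the meaning of (3), suppose $i$ and $j$ are joined by a single arrow $i\to j$. Then
$$Y^{(d_i,d_j)}=p^{-d_id_j}Y_i^{d_i}Y_j^{d_j}=p^{d_id_j}Y_j^{d_j}Y_i^{d_i}.$$
So (3) says: at every corner, write the overstrand variable before the understrand variable, and then substitute $\bar y_i$ for $Y_i$.

### 2.3. The Links–Gould invariants

The superalgebra $U_q(\mathfrak{gl}(n|1))$ has an odd simple root $\alpha_0$ and even simple roots $\alpha_1,\dots,\alpha_{n-1}$. The nonzero products are $(\alpha_i,\alpha_i)=2$ for $i\geq1$ and $(\alpha_i,\alpha_{i\pm1})=-1$. The element $k_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$, and the coproduct is
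$$e_i\mapsto e_i\otimes k_i+1\otimes e_i,\qquad f_i\mapsto f_i\otimes1+k_i^{-1}\otimes f_i .$$

Finite-dimensional weight modules form a ribbon category; see [GP1]. We use two standard facts. Let $\eta$ be an even highest weight vector of weight $\lambda$.

* **(R1)** The braiding satisfies $c(\eta\otimes x)=q^{(\lambda,\mu)}x\otimes\eta$ for $x$ of weight $\mu$.
* **(R2)** The twist multiplies $\eta$ by $q^{(\lambda,\lambda+2\rho)}$. Here $2\rho$ is the sum of the even positive roots minus the sum of the odd positive roots.

Let $V(z)$ be the $2^n$-dimensional simple module with an even highest weight vector of weight $\lambda$, where $q^{(\lambda,\alpha_0)}=z^{-1}$ and $(\lambda,\alpha_i)=0$ for $i\ge1$. There are $n$ odd positive roots, so the twist on $V(z)$ is $q^{(\lambda,\lambda)}z^n$. Normalize the braiding of $V(z)\otimes V(z')$ by
$$\hat c=q^{-(\lambda,\lambda')}(uu')^{-n}\,c .$$
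With this normalization curls evaluate to $1$.

Cut $D$ at the marked segment and evaluate the resulting $(1,1)$-tangle, using $\hat c^{\pm1}$ at the crossings. The result is a scalar, which we call $LG^{n,1}_L$. With all variables equal it is the Links–Gould invariant. For $n=2$ the customary variables are $t_0=z^{-2}$ and $t_1=z^2q^{-2}$. In general it is the invariant of [GP1], up to a linking-number factor and the modified dimension of the marked component.

### 2.4. Results

**Theorem A.** *For every prime diagram $D$ of an oriented link $L$, every marked segment and every $n\ge1$,*
$$LG^{n,1}_L=w(s_0)^n\operatorname{sp}\big(F^{(n)}_D\big).$$

Take $n=1$, $p=1$ and all variables equal. Then $\operatorname{sp}$ is an ordinary substitution with $\bar y_i\in\{-z^{2},-z^{-2},-1\}$, and the left side is $\Delta_L(t)$ with $t^{1/2}=z^{-1}$. This is the Alexander specialization of [BS2, MMSV], which generalizes that of [NT].

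Let $P(a,q)$ be the HOMFLY polynomial, defined by
$$aP_{L_+}-a^{-1}P_{L_-}=(q^{-1}-q)P_{L_0},\qquad P_{\text{unknot}}=1 .$$
The Jones polynomial at $t=q^{-2}$ is $P(q^2,q)$. Let $P^{(k)}$ be the reduced HOMFLY polynomial coloured by the $k$-th exterior power, so that $P^{(1)}=P$. Its definition is recalled in Section 5.

**Corollary B.** *For every prime diagram $D$ of a knot $K$ and all $n,k\ge1$,*
$$P_K^{(k)}(q^{n-1},q)=w(s_0)^n\operatorname{sp}\big(F_D^{(n)}\big)\Big|_{z=q^k}.$$
*In particular, $n=3$ and $z=q$ give the Jones polynomial $V_K(q^{-2})$.*

**Theorem C.** *For every connected diagram $D$ of $L$, we have $LG_L^{n,1}=Z_n(D)$.*

**Corollary D.** *Let $L$ have a connected alternating diagram. There is an integer $\sigma$ such that the following holds for every $n$. Only even powers of $q$ occur in $LG^{n,1}_L$, and each nonzero coefficient of a monomial of total degree $r$ in the variables $z$ has sign $(-1)^{(r+n\sigma)/2}$.*

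Here each $u=z^{1/2}$ has degree $\tfrac12$.

## 3. Theorem C implies Theorem A

**Lemma 1.** *Let $D$ be connected. Let $C$ be a cycle of $s\triangle s'$ with $2l$ edges and with $\nu$ vertices of $G$ strictly inside. Then $\nu$ is even, and $C$ encloses exactly $\nu+l-1$ faces.*

*Proof.* The state $s$ matches the inner vertices among themselves, so $\nu$ is even. Suppose $C$ encloses $f$ faces and $e$ edges. Then $\nu-e+f=1$ and $4f=2e+2l$. Hence $f=\nu+l-1$. ∎

Now let $D$ be prime. Write $\partial i$ for the set of four corners next to $i$, and put $g(s)=g+Bh(s)$. By the separation formula [FZ],
$$x_D=\sum_s x^{g(s)}y^{h(s)}.$$

Summing (2) over $\partial i$ gives $|s\cap\partial i|=|s_0\cap\partial i|-(Bh(s))_i$. Hence $g(s)_i+|s\cap\partial i|$ is independent of $s$. By Theorem 0, the minimum of $g(s)_i$ is $-1$ and the maximum of $|s\cap\partial i|$ is $2$. Therefore
$$g(s)_i=1-|s\cap\partial i|.\tag{4}$$
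Put $\alpha(s)=(g(s),h(s))=(g,0)+\tilde Bh(s)$.

**Lemma 2.** $\Lambda(\alpha(s),\alpha(s'))=\operatorname{rot}(s,s')$.

*Proof.* Let $d=h(s')-h(s)$. Since $\tilde B^T\Lambda=(\mathrm{Id}\ \ 0)$,
$$\Lambda(\alpha(s),\alpha(s'))=\Lambda(\alpha(s),\tilde Bd)=-d\cdot g(s).$$

By (2), the function $d$ on faces jumps only across cycles of $s\triangle s'$. It increases by $1$ from the left of a cycle to its right. Thus $d=\sum_C\pm\mathbf 1_C$, where $\mathbf 1_C$ is the indicator function of the faces inside $C$, and the sign is $+$ for clockwise cycles.

Each $C$ contains $l$ edges of $s$ and encloses $\nu/2$ more. By (4) and Lemma 1,
$$\mathbf 1_C\cdot g(s)=(\nu+l-1)-(l+\nu)=-1.\qquad∎$$

The Laurent coefficients of a quantum cluster variable are invariant under $p\mapsto p^{-1}$ and reduce to the classical ones at $p=1$ [BZ]. In the skew-symmetric case they lie in $\mathbb Z_{\ge0}[p^{\pm1}]$, by Davison's theorem [Da]. By (2), distinct states have distinct heights, so all classical coefficients of $x_D$ are $0$ or $1$. It follows that $X_D=\sum_sX^{\alpha(s)}$. Lemma 2 then gives
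$$F_D^{(n)}=\sum_{s_1,\dots,s_n}p^{\sum_{i<j}\operatorname{rot}(s_i,s_j)}\,Y^{h(s_1)+\dots+h(s_n)}.\tag{5}$$

Fix a tuple of states. Put $d=\sum_ih(s_i)$ and $\delta_a=d_{a^-}-d_{a^+}$. By (2), $m_a=ns_0(a)+\delta_a$, and so
$$-m_a(n-m_a)=n(2s_0(a)-1)\delta_a+\delta_a^2 .$$
At each end of a segment the two adjacent corners have opposite signs $\varepsilon$. Hence the squares cancel in $\sum_a\varepsilon(a)\delta_a^2$, and this sum equals $-2\sum_a\varepsilon(a)d_{a^-}d_{a^+}$. Therefore
$$\prod_aw(a)^{m_a}v^{-\varepsilon(a)m_a(n-m_a)}=w(s_0)^n\,p^{-\sum_a\varepsilon(a)d_{a^-}d_{a^+}}\prod_a\hat w(a)^{\delta_a}=w(s_0)^n\operatorname{sp}(Y^d).$$
Comparing (1) with (5) gives $Z_n(D)=w(s_0)^n\operatorname{sp}(F_D^{(n)})$. So Theorem C implies Theorem A. ∎

## 4. Proof of Theorem C

The definition of $LG^{n,1}$ puts a module on each strand of a horizontal slice of $D$. We shall compute $Z_n(D)$ by putting an algebra $H$ in each gap between strands. We then construct a map $\Phi$ that intertwines the two computations.

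### 4.1. The algebra $H$

For $J,J'\subseteq[n]$ put
$$\langle J,J'\rangle=\sum_{i\in J,\ i'\in J'}\operatorname{sgn}(i'-i),\qquad \langle J_1,\dots,J_r\rangle=\sum_{a<b}\langle J_a,J_b\rangle .$$
We always write $j_a=|J_a|$, and we put $T(j)=p^{\binom j2}$.

Let $H$ have basis $\xi_I$ for $I\subseteq[n]$, with $\xi_\emptyset=1$. Define a product and a splitting map by
$$\xi_{J}\xi_{J'}=\begin{cases}v^{\langle J,J'\rangle}\xi_{J\cup J'}&\text{if }J\cap J'=\emptyset,\\0&\text{otherwise,}\end{cases}\qquad \delta(\xi_I)=\sum_{I=J_1\sqcup J_2}v^{\langle J_1,J_2\rangle}\xi_{J_1}\otimes\xi_{J_2}.$$
These are associative and coassociative respectively. We regard each $H^{\otimes r}$ as an $H$-bimodule through its first and last factors.

**Lemma 3.** *For $I\ne\emptyset$ and either sign,*
$$\sum_{I=J_1\sqcup J_2}(-1)^{j_2}\Big(\frac{T(j_1)}{T(j_2)}\Big)^{\pm1}v^{\langle J_1,J_2\rangle}\,\xi_{J_1}\xi_{J_2}=0 .$$

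*Proof.* Each term is $(-1)^{j_2}p^{\,e}\xi_I$, where $e=\pm\big(\binom{j_1}2-\binom{j_2}2\big)+\langle J_1,J_2\rangle$. For the upper sign, move the largest element of $I$ to the other part. For the lower sign, move the smallest. This involution preserves $e$ and reverses the sign of the term. ∎

### 4.2. The state sum as a composition of bimodule maps

For a positive or negative crossing, let $\omega^\pm(j_1,j_2,j_3)$ be the product of its four corner factors in (1) when
$$(m_{\mathsf W},m_{\mathsf N},m_{\mathsf E})=(j_1,j_2,j_3),\qquad m_{\mathsf S}=n-j_1-j_2-j_3.$$
The quantity $v^{-j(n-j)}=T(j)v^{-(n-1)j}$ is invariant under $j\mapsto n-j$. The table of weights therefore gives
$$\omega^+=(uu')^{-n}z^{j_1}(-zz')^{j_2}z'^{\,j_3}\,\frac{T(j_1)T(j_3)}{T(j_2)\,T(j_1+j_2+j_3)},\qquad\omega^-=\frac1{\omega^+}.\tag{6}$$

Define
$$R^\pm(x\otimes\xi_I\otimes y)=\sum_{I=J_1\sqcup J_2\sqcup J_3}\omega^\pm(j_1,j_2,j_3)\,v^{\langle J_1,J_2,J_3\rangle}\;x\xi_{J_1}\otimes\xi_{J_2}\otimes\xi_{J_3}y,$$
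$$\operatorname{Cap}(x\otimes\xi_I\otimes y)=\begin{cases}xy&\text{if }I=[n],\\0&\text{otherwise,}\end{cases}$$
$$\operatorname{Cup}(\xi_I)=\sum_{[n]=I\sqcup J_1\sqcup J_2}v^{\langle J_1,J_2\rangle}\,\xi_{I\cup J_1}\otimes1\otimes\xi_{I\cup J_2}.$$
Put $\Omega=\operatorname{Cup}(1)$. The antisymmetry of $\langle\,,\rangle$ gives $\operatorname{Cup}(\xi_I)=\xi_I\Omega=\Omega\xi_I$. So all these maps are bimodule maps.

Draw the cut diagram with both ends pointing up, built from cups, caps and upward crossings at distinct heights. Put a copy of $H$ in each gap of each horizontal slice, including the two outer gaps. Composing the maps above from bottom to top gives
$$\mathcal Z_D:H\otimes H\to H\otimes H .$$

**Lemma 4.** *For connected $D$, the coefficient of $1\otimes1$ in $\mathcal Z_D(1\otimes 1)$ is $Z_n(D)$.*

*Proof.* Build a plane graph $\Gamma$ with a vertical edge in each gap, as follows.

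* At a cap, end the middle edge at a univalent vertex and merge the two outer edges at a trivalent vertex.
* At a cup, do the same upside down.
* At a crossing, let the middle edge enter the crossing from below, and let three edges leave it upwards. One is the new middle edge. The other two pass through $\mathsf W$ and $\mathsf E$ and merge with the edges in the neighbouring gaps.

The required coefficient is a sum over labellings of the edges of $\Gamma$ by subsets of $[n]$. The two bottom edges and the two top edges are labelled $\emptyset$.

Fix a colour $i\in[n]$. Orient an edge upwards if its label contains $i$, and downwards otherwise. By the definitions of the product, $R^\pm$, Cap and Cup, a labelling contributes exactly when, for every colour:

* each crossing has exactly one outgoing edge;
* each other vertex has exactly one incoming edge.

Every region of $D$ is a disc, so the part of $\Gamma$ inside it is a tree. The legs of this tree are the corners of the region, together with a bottom end and a top end if the region is starred. The second condition says that exactly one leg points into the tree, and that all edges point away from that leg. In a starred region this leg is the top end. So the admissible orientations for one colour correspond to Kauffman states, and the contributing labellings correspond to tuples $(s_1,\dots,s_n)$.

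The factors $\omega^\pm$ give the product over corners in (1). It remains to collect the factors $v^{\langle\cdots\rangle}$.

Fix colours $i<j$. Consider the edges whose label contains exactly one of $i,j$, with the orientation of colour $i$. They form disjoint cycles, isotopic to the oriented cycles of $s_i\triangle s_j$. The pair $\{i,j\}$ contributes to a bracket $\langle\cdots\rangle$ exactly at the local maxima and minima of these cycles. It contributes $+1$ if $i$ is on the left, which means that the cycle turns clockwise there, and $-1$ otherwise.

Along a simple closed curve these contributions add up to $2$ if the curve is clockwise and to $-2$ otherwise. So the pair contributes $p^{\operatorname{rot}(s_i,s_j)}$ in total. ∎

### 4.3. The modules on the strands

Consider a simple module with the highest weight of $V(z)$, whose highest weight vector has parity $\pi$. Put $\zeta=(-1)^\pi z$ and call the module $M(\zeta)$.

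Put $\kappa_i=k_i^{-1}$ for $i\ge1$, and let $\kappa_0$ be $k_0^{-1}$ times the parity operator. As an ordinary linear operator, with all Koszul signs included, $f_i$ acts on a tensor product by
$$f_i\otimes1+\kappa_i\otimes f_i .\tag{7}$$

We use the standard exterior-algebra realization of $M(\zeta)$. It has a basis $\eta_I$ for $I\subseteq[n]$, where $\eta_I$ has weight $\lambda-\sum_{j\in I}(\alpha_0+\dots+\alpha_{j-1})$. For $i\geq 1$,
$$f_0\eta_I=\eta_{I\cup\{1\}}\ \text{ if }1\notin I,\qquad f_i\eta_I=\eta_{(I\setminus\{i\})\cup\{i+1\}}\ \text{ if }i\in I,\ i+1\notin I,$$
and these operators vanish on the other basis vectors. The operator $e_i$ reverses $f_i$. The operator $e_0$ reverses $f_0$, with the factor $(k_0-k_0^{-1})/(q-q^{-1})$. With $\mathbf 1_I$ the indicator function of $I$,
$$\kappa_0\eta_I=\zeta\,(-1)^{\mathbf 1_I(1)}p^{-|I\setminus\{1\}|}\eta_I,\qquad \kappa_i\eta_I=q^{\mathbf 1_I(i+1)-\mathbf 1_I(i)}\eta_I .\tag{8}$$

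The dual $V(z)^*$ has highest weight $-\operatorname{wt}\eta_{[n]}$, of parity $n$. Hence
$$V(z)=M(z),\qquad V(z)^*\cong M(-p^{n-1}/z).$$
Fix such an isomorphism for each $z$.

The $f_i$ generate $M(\zeta)$ from $\eta_\emptyset$. By (7) and induction on weights we obtain:

**(G)** Under the $f_i$, the module $M(\zeta)\otimes M(\zeta')$ is generated by $\eta_\emptyset\otimes M(\zeta')$. It is also generated by $M(\zeta)\otimes\eta_\emptyset$.

Finally, (R1) gives, on $V(z)\otimes V(z')$,
$$\hat c(\eta_\emptyset\otimes\eta_I)=(uu')^{-n}z^{|I|}\,\eta_I\otimes\eta_\emptyset .\tag{9}$$

### 4.4. From strands to gaps

Let $\kappa_0,\dots,\kappa_{n-1}$ and $f_1,\dots,f_{n-1}$ act on $H$ by the formulas above, with $\xi_I$ in place of $\eta_I$ and with $\zeta=1$. Each $\kappa_i$ respects the product and $\delta$.

For $i\ge1$, the product and $\delta$ also commute with $f_i$, which acts on $H\otimes H$ by (7). Indeed, indices other than $i$ and $i+1$ contribute a common factor, so it suffices to check this for $n=2$. There the only nontrivial identities are
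$$\xi_2\xi_1+q^{-1}\xi_1\xi_2=(v^{-1}+q^{-1}v)\,\xi_{\{1,2\}}=0,\qquad f_1\delta(\xi_{\{1,2\}})=(v+qv^{-1})\,\xi_2\otimes\xi_2=0 .$$
Both hold because $q=-v^2$.

For $r\geq 0$, let $\mathcal H(\zeta_1,\dots,\zeta_r)$ be the bimodule $H^{\otimes(r+1)}$ with the following operators. For $i\ge1$, $\kappa_i$ acts on every factor and $f_i$ acts by iterating (7). For $i=0$, put
$$\kappa_0=\zeta_1\cdots\zeta_r\;\kappa_0^{\otimes(r+1)},\qquad f_0y=\xi_1y-\kappa_0(y)\,\xi_1 .\tag{10}$$
Since $\xi_1^2=0$ and $\kappa_0\xi_1=-\xi_1$ in $H$, we have $f_0^2=0$.

Define a product
$$\mathcal H(\zeta_1,\dots,\zeta_r)\times\mathcal H(\zeta'_1,\dots,\zeta'_{r'})\to\mathcal H(\zeta_1,\dots,\zeta_r,\zeta_1',\dots,\zeta'_{r'})$$
by multiplying the last factor of the first element with the first factor of the second. For every $i\ge0$,
$$f_i(yy')=f_i(y)\,y'+\kappa_i(y)\,f_i(y').\tag{11}$$
For $i\geq1$ this holds because the product of $H$ commutes with $f_i$. For $i=0$ the two middle terms cancel.

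Define $\varphi_\zeta:M(\zeta)\to\mathcal H(\zeta)$ by
$$\varphi_\zeta(\eta_I)=v^{-\binom{|I|}2}\sum_{I=J_1\sqcup J_2}(-\zeta)^{j_2}\,\frac{T(j_1)}{T(j_2)}\,v^{\langle J_1,J_2\rangle}\,\xi_{J_1}\otimes\xi_{J_2}.$$
Put
$$\Phi(x_1\otimes\dots\otimes x_r)=\varphi_{\zeta_1}(x_1)\cdots\varphi_{\zeta_r}(x_r)\in\mathcal H(\zeta_1,\dots,\zeta_r),$$
with $\Phi(1)=1\in H$ when $r=0$.

**Lemma 5.** *The map $\Phi$ commutes with all $\kappa_i$ and $f_i$. It is injective for $r=2$.*

*Proof.* By (11), it suffices to prove the first claim for $\varphi=\varphi_\zeta$. For the $\kappa_i$ it follows from (8). For $f_i$ with $i\ge1$ it holds because $f_i$ commutes with $\delta$ and preserves the degree of each tensor factor.

For $f_0$, first let $1\notin I=J_1\sqcup J_2$. Let $\beta$ be the coefficient of $\xi_{J_1}\otimes\xi_{J_2}$ in $\varphi(\eta_I)$. In $\varphi(\eta_{I\cup\{1\}})$:

* the coefficient of $\xi_{J_1\cup\{1\}}\otimes\xi_{J_2}$ is $v^{-|I|+2j_1+j_2}\beta=v^{j_1}\beta$;
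* the coefficient of $\xi_{J_1}\otimes\xi_{J_2\cup\{1\}}$ is $-\zeta v^{-|I|-2j_2-j_1}\beta=-\zeta p^{-|I|}v^{-j_2}\beta$.

Now $\xi_1\xi_{J_1}=v^{j_1}\xi_{J_1\cup\{1\}}$ and $\xi_{J_2}\xi_1=v^{-j_2}\xi_{J_2\cup\{1\}}$. So these are exactly the coefficients of $f_0\varphi(\eta_I)$ given by (10).

If $1\in I$, then $f_0\varphi(\eta_I)=f_0^2\varphi(\eta_{I\setminus\{1\}})=0=\varphi(f_0\eta_I)$.

For injectivity, take the part of $\Phi(\eta_I\otimes\eta_{I'})$ whose last factor is $1$. It is a nonzero multiple of $\xi_I\otimes\xi_{I'}\otimes1$, plus terms whose first factor has degree less than $|I|$. So the resulting matrix is triangular and invertible. ∎

### 4.5. Crossings, caps and cups

**Lemma 6.** *On $V(z)\otimes V(z')$ we have $R^\pm\Phi=\Phi\,\hat c^{\pm1}$.*

*Proof.* The maps $R^\pm:\mathcal H(z,z')\to\mathcal H(z',z)$ are built from $\delta$, the product, and scalars depending on degrees. So they commute with all $\kappa_i$ and with $f_i$ for $i\ge1$. Being bimodule maps, they also commute with $f_0$, by (10). By Lemma 5, it suffices to check each identity on one of the generating sets in (G).

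We have $\Phi(\eta_\emptyset\otimes\eta_I)=1\otimes\varphi_{z'}(\eta_I)$. By (6), its image under $R^+$ is
$$(uu')^{-n}v^{-\binom{|I|}2}\sum v^{\langle J_1,J_2,J_3,J_4\rangle}\Big[z^{j_1+j_2}(-z')^{j_2}\frac{T(j_1)}{T(j_2)}\Big]\Big[z'^{\,j_3+j_4}(-1)^{j_4}\frac{T(j_3)}{T(j_4)}\Big]\,\xi_{J_1}\otimes\xi_{J_2}\otimes\xi_{J_3}\xi_{J_4},$$
summed over $I=J_1\sqcup J_2\sqcup J_3\sqcup J_4$. Fix $J_1$ and $J_2$. By Lemma 3, the sum over $J_3,J_4$ vanishes unless both are empty. What remains is
$$(uu')^{-n}z^{|I|}\,\varphi_{z'}(\eta_I)\otimes1 .$$
By (9), this is $\Phi\hat c(\eta_\emptyset\otimes\eta_I)$.

Similarly, $R^-\Phi(\eta_I\otimes\eta_\emptyset)$ equals
$$(uu')^{n}v^{-\binom{|I|}2}\sum v^{\langle J_1,J_2,J_3,J_4\rangle}\Big[(-1)^{j_2}\frac{T(j_1)}{T(j_2)}\Big]\Big[z'^{\,-j_3-j_4}(-z)^{j_4}\frac{T(j_3)}{T(j_4)}\Big]\,\xi_{J_1}\xi_{J_2}\otimes\xi_{J_3}\otimes\xi_{J_4}.$$
By Lemma 3 this is $(uu')^nz'^{\,-|I|}\,1\otimes\varphi_z(\eta_I)$. By (9) with $z$ and $z'$ exchanged, it equals $\Phi\hat c^{-1}(\eta_I\otimes\eta_\emptyset)$. ∎

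**Lemma 7.** *Let $M(\zeta)$ and $M(\zeta')$ be $V(z)$ and $V(z)^*$, in either order. Let $\mathrm{ev}$ and $\mathrm{coev}$ be the duality maps from and to $M(\zeta)\otimes M(\zeta')$. Then*
$$\operatorname{Cap}\circ\,\Phi=\gamma\,\Phi\circ\mathrm{ev},\qquad \operatorname{Cup}\circ\,\Phi=\gamma'\,\Phi\circ\mathrm{coev}$$
*for some nonzero scalars $\gamma,\gamma'$.*

*Proof.* We have $\zeta\zeta'=-p^{n-1}$, and $\kappa_0\xi_{[n]}=-p^{1-n}\xi_{[n]}$ in $H$. So Cap and Cup commute with $\kappa_0$. Being bimodule maps, they commute with $f_0$. For $i\ge1$, the line spanned by $\xi_{[n]}$ is a direct summand of $H$ on which $\kappa_i=1$ and $f_i=0$. Hence Cap commutes with these $f_i$, and $f_i\Omega=0$ for all $i\geq 0$.

*Caps.* The element $\operatorname{Cap}\Phi(\eta_\emptyset\otimes\eta_I)$ is zero for $I\ne[n]$, and is a nonzero scalar for $I=[n]$. The same is true of $\mathrm{ev}(\eta_\emptyset\otimes\eta_I)$, by weights and nondegeneracy. The first claim follows from (G).

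*Cups.* Put
$$x=\sum_{[n]=I\sqcup I'}\zeta^{-|I|}\,v^{\binom{|I|}2+\binom{|I'|}2+\langle I,I'\rangle}\,\eta_I\otimes\eta_{I'}.$$
Then, summing over $[n]=J_1\sqcup J_2\sqcup J_3\sqcup J_4$,
$$\Phi(x)=\sum v^{\langle J_1,J_2,J_3,J_4\rangle}\Big[\zeta^{-j_1}(-\zeta')^{j_4}\frac{T(j_1)}{T(j_4)}\Big]\Big[(-1)^{j_2}\frac{T(j_3)}{T(j_2)}\Big]\,\xi_{J_1}\otimes\xi_{J_2}\xi_{J_3}\otimes\xi_{J_4}.$$
By Lemma 3 only the terms with $J_2=J_3=\emptyset$ survive. For these, $T(j_1)/T(j_4)=T(n)p^{-(n-1)j_4}$, so the first bracket is the constant $\zeta^{-n}T(n)$. Thus
$$\Phi(x)=\zeta^{-n}T(n)\,\Omega .$$
By Lemma 5, $f_ix=0$ for all $i$.

Both $x$ and $\mathrm{coev}(1)$ are nonzero vectors of weight zero killed by all $f_i$. It remains to show that such vectors are proportional.

Let $\sum_I\eta_I\otimes y_I\neq0$ be killed by all $f_i$. Among the $I$ with $y_I\ne0$, choose one for which $\eta_I$ has minimal weight. By (7), $f_i\eta_I=0$ for all $i$, and this forces $I=[n]$. So a vector killed by all $f_i$ is determined by $y_{[n]}$. In weight zero, $y_{[n]}$ is a multiple of $\eta_\emptyset$. ∎

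### 4.6. End of the proof

The local maps are bimodule maps, so Lemmas 6 and 7 remain true with further strands on either side. Composing them along $D$ gives
$$\mathcal Z_D\circ\varphi_z=\gamma(D)\,LG^{n,1}_L\cdot\varphi_z .$$
Here $z$ belongs to the marked component, and $\gamma(D)$ is the product of the scalars of Lemma 7 over all cups and caps. Apply this to $\eta_\emptyset$, whose image under $\varphi_z$ is $1\otimes1$. Lemma 4 gives
$$Z_n(D)=\gamma(D)\,LG^{n,1}_L .\tag{12}$$

For each component there are four scalars: $\gamma_\cap^\to,\gamma_\cap^\leftarrow,\gamma_\cup^\to,\gamma_\cup^\leftarrow$. The arrow records the direction in which the cap or cup is traversed.

Apply (12) to three diagrams of the unknot: the two zigzags, and a curl on the right of the strand. Each has $LG^{n,1}=1$. Each also has $Z_n=1$, since its only state is empty or is a single corner $\mathsf E$ of weight $1$. Hence
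$$\gamma_\cap^\to\gamma_\cup^\to=\gamma_\cap^\leftarrow\gamma_\cup^\leftarrow=\gamma_\cap^\to\gamma_\cup^\leftarrow=1 .$$
So the two caps have the same scalar, and the two cups have its inverse. Every component of the cut diagram has as many cups as caps. Therefore $\gamma(D)=1$. This proves Theorem C, and with it Theorem A. ∎

## 5. Proofs of the corollaries

### Proof of Corollary B

The relation between $\mathfrak{gl}(n|1)$ invariants and coloured HOMFLY polynomials is known [GP2, QS]. We give the short argument in our normalization.

Impose on framed tangles the following relations: a positive crossing minus a negative crossing equals $(q^{-1}-q)$ times the oriented smoothing, and a positive curl equals $a$. The zero-framed $k$-cable of the long knot $K$ then reduces to an element of the Hecke algebra on $k$ strands. By definition, $P^{(k)}_K(a,q)$ is its image under the character sending each braid generator to $q^{-1}$.

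Let $V$ be the $(n+1)$-dimensional vector representation, taken with an even highest weight vector $\eta$ of weight $\lambda$, where $(\lambda,\lambda)=(\lambda,\alpha_0)=-1$. It is the quotient of $V(q)$ by the span of the $\eta_I$ with $|I|\ge2$. Its braiding satisfies the standard Hecke relation $c-c^{-1}=q^{-1}-q$. By (R2) its twist is $q^{n-1}$, and by (R1) we have $c(\eta\otimes\eta)=q^{-1}\eta\otimes\eta$. So the zero-framed long knot, coloured by $V^{\otimes k}$, multiplies $\eta^{\otimes k}$ by $P_K^{(k)}(q^{n-1},q)$.

The operator of a long knot is natural in the module. It therefore multiplies a highest weight vector by a scalar that depends only on its weight, as one sees by passing to the simple quotient of the module it generates.

The vector $\eta^{\otimes k}$ is a highest weight vector of weight $k\lambda$. The formulas of §4.3 at $z=q^k$ also define a module of highest weight $k\lambda$, possibly reducible. The matrix entries of the normalized braiding are Laurent polynomials in $z$, so the scalar on this module is the specialization of the generic one. Thus
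$$LG^{n,1}_K\big|_{z=q^k}=P_K^{(k)}(q^{n-1},q).$$
Now apply Theorem A. ∎

### Proof of Corollary D

Consider one term of (1). Let $A_{\mathsf S}$ and $A_{\mathsf N}$ be the sums of $m_{\mathsf S}$ and $m_{\mathsf N}$ over all crossings, each weighted by the sign of its crossing. The number $m_a(n-m_a)$ counts the pairs $i<j$ with $a\in s_i\triangle s_j$. So the term is $(-1)^{A_{\mathsf N}}p^{\,e}$ times a monomial of total $z$-degree $r=A_{\mathsf N}-A_{\mathsf S}$, where
$$e=(1-n)A_{\mathsf N}+\sum_{i<j}\Big(\operatorname{rot}(s_i,s_j)-\tfrac12\sum_{a\in s_i\triangle s_j}\varepsilon(a)\Big).$$

*The exponent $e$ is even.* Let $C$ be a cycle of $s_i\triangle s_j$ through $l$ crossings. At a crossing, $C$ uses either opposite corners, which have equal $\varepsilon$, or adjacent corners, which have opposite $\varepsilon$. The second case changes the checkerboard colour of the region, so it occurs an even number of times. Hence $C$ contributes $1+l$ to $e$ modulo $2$.

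By Lemma 1, this is the parity of the number of faces inside $C$. The boundary of each face contains exactly one $\mathsf N$-corner, and edges inside $C$ are counted twice. So it is also the parity of the number of $\mathsf N$-corners on $C$.

Summing over all cycles and all pairs $i<j$ gives $(n-1)A_{\mathsf N}$ modulo $2$. Thus $e$ is even, and $p^e=q^e$.

*The sign is determined by $r$.* Let $c_-$ be the number of negative crossings. By the table of weights,
$$A_{\mathsf S}+A_{\mathsf N}=\sum_{\varepsilon(a)=-1}m_a-nc_- .$$
In an alternating diagram, all corners of a region have the same $\varepsilon$. Let $r_-$ be the number of unstarred regions with $\varepsilon=-1$, and put $\sigma=r_--c_-$. Then $A_{\mathsf S}+A_{\mathsf N}=n\sigma$, so $A_{\mathsf N}=(r+n\sigma)/2$. Theorem C finishes the proof. ∎

## 6. An example and a remark

**The trefoil.** Take the two-strand braid with three positive crossings and close up its right strand. Listing corners from bottom to top, the states are
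$$s_0=(\mathsf N,\mathsf N,\mathsf E),\qquad(\mathsf N,\mathsf E,\mathsf S),\qquad(\mathsf E,\mathsf S,\mathsf S).$$
The quiver is $2\to1$, and the $F$-polynomial is $1+y_2+y_1y_2$. The definitions give
$$w(s_0)=p^{2-2n}z^2,\qquad \bar y_1=-p^{2n-1}z^{-2},\qquad\bar y_2=-p^{n-1}z^{-2}.$$
With $[m]_p=(p^m-p^{-m})/(p-p^{-1})$, Theorem A reads
$$LG^{n,1}_{3_1}=(p^{2-2n}z^2)^n\sum_{i+j+k=n}\frac{[n]_p!}{[i]_p!\,[j]_p!\,[k]_p!}\;p^{ik}\,\big(-p^{n-1}z^{-2}\big)^{2i+j}.$$

* For $n=1$ this is the Alexander polynomial $z^2-1+z^{-2}$.
* For $n=2$ it is the known value $1-t_0-t_1+t_0^2+2t_0t_1+t_1^2-t_0^2t_1-t_0t_1^2$.
* For $n=3$ and $z=q$ it is $p^{-6}\big(1+(p^2-1)[3]_p\big)=t+t^3-t^4$ with $t=q^{-2}$. This is the Jones polynomial of the right-handed trefoil.

**Why quantization is needed.** The classical $F$-polynomial of $x_D$ is a planar dimer partition function, and hence a Kasteleyn determinant. Any substitution $y_i=\pm t^{a_i}$ with polynomially bounded exponents can therefore be evaluated in polynomial time. The Jones polynomial is #P-hard [JVW], even for knots [Ku]. So, unless every #P function is computable in polynomial time, no polynomial-time rule of this kind yields the Jones polynomial from $x_D$ for all prime knot diagrams. In Corollary B, it is the noncommutativity in $X_D^3$ and in (3) that escapes this obstruction.
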